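\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\credits}[2]{\begin{quote}\small\textbf{Posed by:} #1.\\ \textbf{First refutation:} #2.\end{quote}}
\newcommand{\problem}[2]{\par\smallskip\noindent\textbf{#1.} \emph{#2}\par\smallskip}

\title{Counterexamples without the Machine}
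\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This note gives short proofs of the leading results of \emph{GPT, the Counterexample Machine}: the negative answers to four problems of Borcea and Br\"and\'en on symmetric stable polynomials. The quartic $e_2^2+e_1e_3-4e_4$ in four variables is stable and is not Schur positive, and both facts take a few lines. A one-parameter deformation answers all four problems, in degree four and in the original degree five. We also give brief disproofs of the quantum coupon-collector conjecture and of O'Donnell's matrix conjecture. Every calculation can be done by hand.
\end{abstract}
\maketitle

\section{Introduction}
\noindent The collection of \citet{Sra2026} opens with four theorems that answer Problems 35--38 of \citet{AIM2007} in the negative. At their center is a symmetric, homogeneous, real stable polynomial with positive coefficients that is not Schur positive. The collection does not name a main theorem. We take this opening case as its main result, and we prove it again with simpler witnesses.

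\medskip
\noindent\textbf{\emph{What was known?}} The witnesses of \citet{Sra2026} have degree five in five variables, and they are reproduced in \citet[Appendix~C]{Sra2026Lax}. We know of no other proof. The argument has three parts.
\begin{enumerate}
\item[(i)] Problems 36 and 37 use determinants of two $5\times5$ pencils built on the Specht module $S^{(3,2)}$. Each is expanded into $126$ monomials and converted to the Schur basis by inverting a Kostka matrix.
\item[(ii)] Problem 38 uses a separate product of five linear forms.
\item[(iii)] Problem 35 uses that product together with Lieb's permanental dominance inequality in order five.
\end{enumerate}
In related work, \citet{BLS2025} characterize symmetric hyperbolic cubics, and also the symmetric hyperbolic quartics that have no $e_2^2$ term. \citet{ChinQin2025} show that a normalized form of Schur positivity fails for Lorentzian cubics.

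\medskip
\noindent\textbf{\emph{The idea.}} Four variables split into two pairs in three ways, which gives
\begin{equation}\label{eq:ABC}
A=(x_1+x_2)(x_3+x_4),\qquad B=(x_1+x_3)(x_2+x_4),\qquad C=(x_1+x_4)(x_2+x_3).
\end{equation}
The identity
\[
\sum_{i<j}\frac1{x_i+x_j}=(x_1+x_2+x_3+x_4)\,\frac{AB+BC+CA}{ABC}
\]
shows that $AB+BC+CA$ is stable, because the left side has negative imaginary part when all $x_i$ lie in the upper half-plane. On the other hand,
\[
AB+BC+CA=e_2^2+e_1e_3-4e_4=s_{(2,2)}+2s_{(2,1,1)}-2s_{(1^4)}.
\]
This already refutes Problem 36. Section~\ref{sec:bb} supplies the details and adds one parameter, which makes all monomial coefficients positive and settles the other three problems.

\medskip
\noindent\textbf{\emph{Credit.}} The quadratics \eqref{eq:ABC} are the roots of the classical resolvent cubic of a quartic equation. Summing reciprocals in a half-plane is the standard argument behind the Gauss--Lucas theorem. Two further ideas are borrowed. Deforming a witness so that Problem 37 fails before Problem 36 does is the strategy of \citet[Appendix~C]{Sra2026}. Increasing the number of variables while keeping the elementary symmetric means fixed is a device used by \citet[\S3]{BLS2025}. Sections~\ref{sec:coupon} and~\ref{sec:odonnell} record their own debts.

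\section{Summary of the counterexamples}
Each theorem below asserts the existence of a witness with the qualitative properties listed in the corresponding theorem of \citet{Sra2026}, including its degree and dimensions. The witnesses themselves are different. Table~\ref{tab:ledger} compares the proofs. The remaining cases of the collection are not treated here.

\begin{table}[ht]
\caption{The statements refuted, and the evidence used.}\label{tab:ledger}
\small
\begin{tabular}{@{}p{0.22\textwidth}p{0.34\textwidth}p{0.38\textwidth}@{}}
\toprule
Problem & In \citet{Sra2026} & In this note\\
\midrule
Problem 36 & Expansion of a $5\times5$ pencil; degree five & A sum of reciprocals; degrees four and five (Thm.~\ref{thm:36})\\[3pt]
Problems 35, 37, 38 & Two further polynomials; permanental dominance in order five & Another member of the same family; $\det\le\per$ (Thm.~\ref{thm:rest})\\[3pt]
Quantum coupon collector & Machine evaluation of $63$ matrix inverses; $n=6$ & The inequality $n<\frac12\binom n2$; all $n\ge6$ (Thm.~\ref{thm:coupon})\\[3pt]
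O'Donnell's conjecture & A chain of Givens rotations & One telescoping perturbation (Thm.~\ref{thm:odonnell})\\
\bottomrule
\end{tabular}
\end{table}

\section{The four problems of Borcea and Br\"and\'en}\label{sec:bb}
\credits{\citet{AIM2007}}{\citet{Sra2026}, with witnesses found by GPT-5 and GPT-5.6}

Let $\HH$ be the open upper half-plane. A real polynomial in $n$ variables is \emph{real stable} if it has no zero in $\HH^n$. We write $e_k$ for the elementary symmetric polynomials, $s_\lambda$ for the Schur polynomials, and $f^\lambda$ for the number of standard tableaux of shape $\lambda$. In particular $f^{(d)}=f^{(1^d)}=1$. For a $d\times d$ matrix $M$ with principal submatrices $M[S]$, the mixed determinant is
\[
\eta(x_1M,\ldots,x_nM)=\sum_{S_1\sqcup\cdots\sqcup S_n=\{1,\ldots,d\}}\ \prod_{j=1}^n x_j^{|S_j|}\det M[S_j].
\]
Call $p$ \emph{admissible} if it is symmetric, real stable, homogeneous of degree $d$ in $n\ge d$ variables, and has nonnegative monomial coefficients. We write $p=\sum_{\lambda\vdash d}a_\lambda s_\lambda$ and $a_\lambda=[s_\lambda]p$. For admissible $p$, the problems ask the following.

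\problem{Problem 35}{Is $p=\eta(x_1M,\ldots,x_nM)$ for some positive semidefinite $d\times d$ matrix $M$?}
\problem{Problem 36}{Is $p$ Schur positive, that is, is $a_\lambda\ge0$ for every $\lambda$?}
\problem{Problem 37}{Is $a_\lambda\ge f^\lambda a_{(d)}$ for every $\lambda$?}
\problem{Problem 38}{Is $a_\lambda\le f^\lambda a_{(1^d)}$ for every $\lambda$?}

\subsection{The witnesses}
Define
\begin{align*}
F_t&=e_2^2+e_1e_3-4e_4+4t\,e_1^2e_2+3t^2e_1^4&&\text{in }x_1,\ldots,x_4,\\
G_r&=9e_2^2+8e_1e_3-20e_4+12r\,e_1^2e_2+3r^2e_1^4&&\text{in }x_1,\ldots,x_5.
\end{align*}
The family $F_t$ alone answers all four problems. The family $G_r$ is needed only to recover the case $d=n=5$.

\begin{lemma}\label{lem:stable}
For $t,r\ge0$, the polynomials $F_t$ and $e_1G_r$ are admissible. For $t,r>0$, all their monomial coefficients are strictly positive.
\end{lemma}
\begin{proof}
The polynomial $e_1e_3-4e_4$ is the sum of the distinct monomials $x_i^2x_jx_k$ with $i,j,k$ distinct. Hence $F_t-3t^2e_1^4$ and $G_r-3r^2e_1^4$ have nonnegative coefficients. Since $e_1^d$ contains every monomial of degree $d$, only stability remains to be proved.

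\emph{Four variables.} The quadratics in \eqref{eq:ABC} are $A=e_2-a$, $B=e_2-b$, $C=e_2-c$, where
\[
a=x_1x_2+x_3x_4,\qquad b=x_1x_3+x_2x_4,\qquad c=x_1x_4+x_2x_3.
\]
We have $a+b+c=e_2$. Also $ab+bc+ca$ is the sum of the twelve monomials $x_i^2x_jx_k$, so it equals $e_1e_3-4e_4$. Thus $A+B+C=2e_2$ and $AB+BC+CA=e_2^2+e_1e_3-4e_4$. With $\alpha=A+te_1^2$, $\beta=B+te_1^2$ and $\gamma=C+te_1^2$, it follows that
\[
F_t=\alpha\beta+\beta\gamma+\gamma\alpha.
\]
Now let $x\in\HH^4$. Inversion exchanges $\HH$ and $-\HH$, so
\[
\frac{\alpha}{e_1}=\Bigl(\frac1{x_1+x_2}+\frac1{x_3+x_4}\Bigr)^{-1}+te_1\in\HH,
\]
and likewise $\beta/e_1,\gamma/e_1\in\HH$. Therefore $e_1/\alpha+e_1/\beta+e_1/\gamma=e_1F_t/(\alpha\beta\gamma)$ lies in $-\HH$, and $F_t(x)\ne0$.

\emph{Five variables.} Let $x\in\HH^5$, and let $y_1,\ldots,y_4$ be the zeros of the derivative of $\prod_{i=1}^5(z-x_i)$. By the Gauss--Lucas theorem they lie in the convex hull of the $x_i$, so $y\in\HH^4$. Comparing coefficients gives $e_k(y)=\frac{5-k}5e_k(x)$ for $1\le k\le4$. Substituting these values yields $G_r(x)=25F_{5r/16}(y)\ne0$. Finally $e_1(x)\in\HH$, so $e_1G_r$ does not vanish at $x$.
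\end{proof}

Pieri's rule says that $e_ks_\mu$ is the sum of the $s_\lambda$ for which $\lambda$ arises from $\mu$ by adding $k$ boxes in distinct rows \citep[Chapter~I, \S5]{Macdonald1995}. It gives the first five rows of the following table of Schur coefficients. The last two rows are linear combinations of these.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 &s_{(4)}&s_{(3,1)}&s_{(2,2)}&s_{(2,1,1)}&s_{(1^4)}\\ \hline
e_4&0&0&0&0&1\\
e_1e_3&0&0&0&1&1\\
e_2^2&0&0&1&1&1\\
e_1^2e_2&0&1&1&2&1\\
e_1^4&1&3&2&3&1\\ \hline
F_t&3t^2&4t+9t^2&1+4t+6t^2&2+8t+9t^2&-2+4t+3t^2\\
G_r&3r^2&12r+9r^2&9+12r+6r^2&17+24r+9r^2&-3+12r+3r^2
\end{array}
\end{equation}
By the same rule, multiplication by $e_1$ preserves Schur positivity, and
\begin{equation}\label{eq:ends}
[s_{(5)}]\,e_1G_r=[s_{(4)}]\,G_r,\qquad [s_{(1^5)}]\,e_1G_r=[s_{(1^4)}]\,G_r.
\end{equation}

\subsection{Problem 36: a negative Schur coefficient}
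\begin{theorem}[\textsc{False}: Problem 36]\label{thm:36}
For $d=n=4$ and for $d=n=5$ there is a symmetric, homogeneous, real stable polynomial of degree $d$ in $n$ variables whose monomial coefficients are all strictly positive, but for which $a_{(1^d)}<0$.
\end{theorem}
\begin{proof}
Take $F_{1/3}$ and $e_1G_{1/5}$. Lemma~\ref{lem:stable} applies to both, and \eqref{eq:table} and \eqref{eq:ends} give
\[
[s_{(1^4)}]\,F_{1/3}=-\tfrac13,\qquad [s_{(1^5)}]\,e_1G_{1/5}=-\tfrac{12}{25}.\qedhere
\]
\end{proof}

\subsection{Problems 35, 37 and 38: one Schur-positive witness}
\begin{theorem}[\textsc{False}: Problems 35, 37 and 38]\label{thm:rest}
For $d=n=4$ and for $d=n=5$ there is an admissible, Schur-positive polynomial $p$, with all monomial coefficients strictly positive, such that
\[
0<a_{(1^d)}<a_{(d)}.
\]
It violates the inequality of Problem 37 at $\lambda=(1^d)$ and that of Problem 38 at $\lambda=(d)$. Moreover, no Hermitian positive semidefinite $d\times d$ matrix $M$ satisfies $p=\eta(x_1M,\ldots,x_nM)$.
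\end{theorem}
\begin{proof}
Take $F_{2/5}$ and $e_1G_{6/25}$, to which Lemma~\ref{lem:stable} applies. By \eqref{eq:table} and \eqref{eq:ends}, the pairs $(a_{(1^d)},a_{(d)})$ are
\[
\bigl(\tfrac2{25},\tfrac{12}{25}\bigr)\qquad\text{and}\qquad\bigl(\tfrac{33}{625},\tfrac{108}{625}\bigr).
\]
The other entries in the last two rows of \eqref{eq:table} are visibly positive, so both polynomials are Schur positive. This settles Problems 37 and 38.

For Problem 35 we use two cases of Borcea and Br\"and\'en's immanant expansion, which we recall. Expanding the determinants in the definition of $\eta$ gives
\[
\eta(x_1M,\ldots,x_nM)=\sum_{\sigma\in S_d}\sgn(\sigma)\prod_{i=1}^dM_{i\sigma(i)}\prod_{c\text{ cycle of }\sigma}\bigl(x_1^{|c|}+\cdots+x_n^{|c|}\bigr).
\]
By Frobenius's formula \citep[Chapter~I, \S7]{Macdonald1995}, the last product equals $\sum_\lambda\chi^\lambda(\sigma)s_\lambda$, where $\chi^{(d)}=1$ and $\chi^{(1^d)}=\sgn$. A representation of $p$ would therefore force $a_{(d)}=\det M$ and $a_{(1^d)}=\per M$. This contradicts the inequality $\det M\le\per M$, which holds for every Hermitian positive semidefinite $M$ \citep{Schur1918}.
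\end{proof}

\begin{remark}[Scope]
Degree four is the lowest in which Problems 36 and 37 fail; see Appendix~\ref{sec:cubic}. Problem 38 fails already in degree three, since $(x_1+x_2)(x_1+x_3)(x_2+x_3)=s_{(2,1)}$ is admissible and has $a_{(1^3)}=0$. It can also fail while every inequality of Problem 37 holds: the Schur coefficients of $F_1$ are $(3,13,11,19,5)$, and the corresponding $f^\lambda$ are $(1,3,2,3,1)$. The earlier witnesses come with determinantal representations. The problems do not ask for one, and we claim none for ours.
\end{remark}

\section{The quantum coupon-collector sum}\label{sec:coupon}
\credits{\citet{Sra2017}}{\citet{Sra2026}, with a witness found by GPT Pro}

For real symmetric positive definite matrices $X_1,\ldots,X_n$ of the same size, put
\[
Q_n=\sum_{\emptyset\ne S\subseteq\{1,\ldots,n\}}(-1)^{|S|-1}\Bigl(\sum_{i\in S}X_i\Bigr)^{-1}.
\]
\problem{Conjecture}{The matrix $Q_n$ is always positive definite.}

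\citet{Sra2026} proves this for $n\le5$ and refutes it for $n=6$ by machine evaluation. Appendix~E of that paper uses regularized rank-one matrices on the moment curve to make the trace negative when $n\ge10$. We borrow that construction, flatten the curve towards a plane, and test only the normal direction.

\begin{theorem}[\textsc{False}: quantum coupon collection]\label{thm:coupon}
For every $n\ge6$ there are positive definite $3\times3$ matrices $X_1,\ldots,X_n$ with $(Q_n)_{33}<0$.
\end{theorem}
\begin{proof}
For $\delta,\eps>0$ let $u_i=(1,i,\delta i^2)^{\mathsf T}$ and $X_i=u_iu_i^{\mathsf T}+\eps I$. Let $\Pi_S$ be the orthogonal projection onto $\{u_i:i\in S\}^\perp$, which is the kernel of $\sum_{i\in S}u_iu_i^{\mathsf T}$. Diagonalizing this sum shows that $\eps(\sum_{i\in S}X_i)^{-1}\to\Pi_S/|S|$ as $\eps\downarrow0$. Any three of the $u_i$ span $\R^3$, by Vandermonde's determinant, so $\Pi_S=0$ for $|S|\ge3$. Hence
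\[
\lim_{\eps\downarrow0}\eps Q_n=\sum_i\Pi_{\{i\}}-\frac12\sum_{i<j}\Pi_{\{i,j\}}.
\]
Each $(\Pi_{\{i\}})_{33}$ is at most $1$. The range of $\Pi_{\{i,j\}}$ is spanned by $(\delta ij,-\delta(i+j),1)^{\mathsf T}$, so $(\Pi_{\{i,j\}})_{33}\to1$ as $\delta\downarrow0$. Since $n<\frac12\binom n2$ for $n\ge6$, the $(3,3)$ entry of the displayed limit is negative for small $\delta$. Fix such a $\delta$, and then take $\eps$ small.
\end{proof}

\section{O'Donnell's conjecture on almost diagonal matrices}\label{sec:odonnell}
\credits{O'Donnell and Wright \citep{ODonnell2015}}{\citet{Sra2026}, with a family found by GPT-5.6 Pro}

Let $R$ be positive semidefinite with trace one, diagonal entries $d_i$, and eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. Write $\Diag(R)$ for its diagonal part and $\|\cdot\|_1$ for the trace norm.

\problem{Conjecture}{There is an absolute constant $c$ with $\|R-\Diag(R)\|_1^2\le c\sum_i|\lambda_i-d_i|$.}

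The family of \citet{Sra2026} has spectral gaps decaying like $1/i^2$, and its diagonal differs from its spectrum only at the two ends. We keep both features and replace the rotations by an infinitesimal perturbation. The tool is the Rayleigh--Schr\"odinger formula \citep[Chapter~II]{Kato1995}. If $D$ is diagonal with entries $D_1>\cdots>D_n$, and $E$ is real symmetric with zero diagonal, then as $\eps\to0$,
\begin{equation}\label{eq:RS}
\lambda_i(D+\eps E)=D_i+\eps^2\sum_{j\ne i}\frac{E_{ij}^2}{D_i-D_j}+O(\eps^3).
\end{equation}

\begin{theorem}[\textsc{False}: O'Donnell's conjecture]\label{thm:odonnell}
For every $c>0$ there is a real positive definite matrix $R$ of trace one, with $(d_i)$ and $(\lambda_i)$ strictly decreasing, such that
\[
\|R-\Diag(R)\|_1^2>c\sum_i|\lambda_i-d_i|>0.
\]
\end{theorem}
\begin{proof}
Let $n\ge2$, $D=\diag(1,\frac12,\ldots,\frac1n)$ and $h=\tr D$. Let $E$ be tridiagonal with zero diagonal and
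\[
E_{i,i+1}=E_{i+1,i}=\sqrt{D_i-D_{i+1}}=\frac1{\sqrt{i(i+1)}}.
\]
Put $R=(D+\eps E)/h$. It has trace one and strictly decreasing diagonal. For small $\eps>0$ it is positive definite with simple eigenvalues.

In \eqref{eq:RS}, the index $j=i+1$ contributes $+1$ and the index $j=i-1$ contributes $-1$. These cancel unless $i=1$ or $i=n$, so $\sum_i|\lambda_i-d_i|=2\eps^2/h+O(\eps^3)$.

Let $T$ have entries $\frac12$ next to the diagonal and zeros elsewhere. Its operator norm is at most $1$, so $\|E\|_1\ge\tr(ET)=\sum_{i<n}E_{i,i+1}>h-1$. Therefore
\[
\lim_{\eps\downarrow0}\frac{\|R-\Diag(R)\|_1^2}{\sum_i|\lambda_i-d_i|}=\frac{\|E\|_1^2}{2h}>\frac{(h-1)^2}{2h}>\frac h2-1.
\]
Since $h>\log n$, it suffices to take $n$ large and then $\eps$ small.
\end{proof}

\section{Conclusion}
\noindent Six theorems of the collection can be proved by hand, and the proofs show where the thresholds come from. Schur positivity fails once four variables can be paired off, and the coupon-collector sum fails once half the number of pairs exceeds the number of singletons. We have not determined all pairs $(d,n)$ for which Problem 36 fails. In particular, we do not know whether it fails for quartics in arbitrarily many variables.

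\appendix
\section{Positive results in degree at most three}\label{sec:cubic}
This appendix is not used in the proofs above. It shows that the degree four in Theorem~\ref{thm:36} cannot be lowered.

\begin{proposition}
If $p$ is admissible of degree $d\le3$, then $a_\lambda\ge f^\lambda a_{(d)}\ge0$ for all $\lambda\vdash d$.
\end{proposition}
\begin{proof}
By Hurwitz's theorem, fixing some variables of a real stable polynomial at real values leaves either a real stable polynomial or zero. In one variable, real stable means real-rooted. Setting $x_{d+1}=\cdots=x_n=0$ preserves the Schur coefficients, so we may assume $n=d$. The case $d=1$ is trivial. Otherwise write
\begin{align*}
p&=ae_1^2+be_2=a\,s_{(2)}+(a+b)s_{(1,1)}&&(d=2),\\
p&=ae_1^3+be_1e_2+ce_3=a\,s_{(3)}+(2a+b)s_{(2,1)}+(a+b+c)s_{(1^3)}&&(d=3).
\end{align*}
As $f^{(2,1)}=2$, we must show that $a\ge0$, that $b\ge0$, and, when $d=3$, that $b+c\ge0$.

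The coefficients of $x_1^d$ and $x_1^{d-1}x_2$ give $a\ge0$ and $da+b\ge0$. If $a=0$, then $b\ge0$. If $a>0$, then $4a+b>0$. The quadratic $a(x+1)^2+bx$ divides $p(x,1)$ or $p(x,1,0)$, respectively, so it is real-rooted. Its discriminant is $b(4a+b)$, and again $b\ge0$.

Now let $d=3$ and suppose that $b+c<0$. Then $a$ and $b$ are not both zero, since otherwise $p=ce_3$ would have a negative coefficient. Consider
\[
g(u)=p(u-2,1,1)=au^3+2b(u-1)^2+(b+c)(u-2).
\]
This formula shows that $g>0$ on $[0,2)$. For $u\ge2$ we have $g(u)\ge g(2)=8a+2b>0$, because $p$ has nonnegative coefficients. So $g$ is real-rooted with only negative zeros, and $g(0)>0$. This forces $g'(0)\ge0$. But $g'(0)=-4b+(b+c)<0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Blekherman et~al.(2025)]{BLS2025}
G.~Blekherman, J.~Lindberg and K.~Shu. Symmetric hyperbolic polynomials. \emph{J. Pure Appl. Algebra} 229 (2025), 107869. arXiv:2308.09653.

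\bibitem[Borcea and Br\"and\'en(2007)]{AIM2007}
J.~Borcea and P.~Br\"and\'en. Problems 35--38 in the problem list of the workshop \emph{P\'olya--Schur--Lax problems: hyperbolicity and stability preservers}. American Institute of Mathematics, 2007.

\bibitem[Chin and Qin(2025)]{ChinQin2025}
T.~Chin and D.~Qin. Symmetric Lorentzian polynomials. arXiv:2510.07819, 2025.

\bibitem[Kato(1995)]{Kato1995}
T.~Kato. \emph{Perturbation Theory for Linear Operators}. Classics in Mathematics, Springer, 1995.

\bibitem[Macdonald(1995)]{Macdonald1995}
I.~G.~Macdonald. \emph{Symmetric Functions and Hall Polynomials}, second edition. Oxford University Press, 1995.

\bibitem[O'Donnell(2015)]{ODonnell2015}
R.~O'Donnell. Answer to a question of N.~Yu on almost diagonal matrices. MathOverflow, 2015. Cited as reported in arXiv:2608.29595.

\bibitem[Schur(1918)]{Schur1918}
I.~Schur. \"Uber endliche Gruppen und Hermitesche Formen. \emph{Math. Z.} 1 (1918), 184--207.

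\bibitem[Sra(2017)]{Sra2017}
S.~Sra. MathOverflow question 263833, 2017.

\bibitem[Sra(2026a)]{Sra2026}
S.~Sra (as Count ex Machina). GPT, the Counterexample Machine. arXiv:2608.29595, 2026.

\bibitem[Sra(2026b)]{Sra2026Lax}
S.~Sra. The generalized Lax conjecture holds for mixed determinants. arXiv:2611.40757, 2026.
\end{thebibliography}
\end{document}
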